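\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\on}{\operatorname}
\newcommand{\ev}{\on{ev}}
\newcommand{\reg}{{\on{reg}}}

\begin{document}
\title{Gauged curves and the defect of a reductive quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the singularities of a reductive quotient by its defect $\delta$, the jump in fiber dimension of the quotient map. Each component of the locus where the quotient is not a rational homology manifold has codimension at most $3\delta$. For complete intersections, each component of the singular locus has codimension at most $2\delta+2$. For representations of semisimple groups, we show that minimal curves with a fixed asymptote sweep out a set of codimension at most $\delta$. If the quotient is an orbifold away from its vertex, these curves fill it exactly when the invariant ring is polynomial. The case $\delta=0$ is the recently proved conjecture of Popov. The proofs use a closure theorem for affine gauged maps that allows strictly semistable points, a form of Mori's argument, and the Hodge cohomology of the quotient stack.
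\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A representation $V$ of a complex reductive group $G$ has two quotients, the smooth stack $V/G$ and the cone $Y=\on{Spec}\C[V]^G$. Gonz\'alez--Solis--Woodward \cite{gsw} compare curves in a quotient stack with curves in the corresponding git quotient. The difference is carried by \emph{affine gauged maps}, and they prove that the moduli stacks of such maps are proper when stable equals semistable. Here we turn this comparison around, and use maps to the stack to study the singularities of $Y$. For this purpose strictly semistable points have to be allowed.

Let $\pi:V\to Y$ be the quotient map and $\cN=\pi^{-1}(0)$ the null cone. Put
$$ n=\dim Y,\qquad c=\on{codim}_V\cN,\qquad \delta=n-c\ge0 .$$
The integer $\delta$ is the \emph{defect}, as in Panyushev \cite{pan}. Popov \cite{pop} conjectured that $Y$ is smooth if $G$ is connected and $\delta=0$. Special cases were settled by Wehlau \cite{weh} for tori and Van de Weyer \cite{vdw} for quivers, among others. The full conjecture was proved very recently in \cite{fin}, following a reduction of Gurjar to a statement about finite images of smooth varieties. It follows that $Y$ has finite quotient singularities whenever $\delta=0$.

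That reduction starts from a linear subspace of $V$ which is finite and surjective over $Y$, and no such subspace exists once $\delta>0$. Our aim is to find what survives for positive defect. Write $Y^\circ=Y-\{0\}$. The basic question is whether there is a \emph{gap}: if $Y^\circ$ has finite quotient singularities and $Y$ does not, must $\delta$ be at least a fixed proportion of $n$? We prove this in three cases.

\begin{theorem}\label{gap}
Let $G$ be reductive, and suppose that $Y^\circ$ is non-empty and has finite quotient singularities.
\begin{enumerate}
\item[(a)] If $Y$ is not a rational homology manifold, then $n\le3\delta$.
\item[(b)] If $Y$ is a complete intersection with an isolated singularity at $0$, then $n\le2\delta+2$.
\item[(c)] If $\dim G>0$ and every vector outside $\cN$ is stable, then $n\le2\delta+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{purity}
Let $X\to Y$ be a good quotient of a smooth irreducible variety by a reductive group, with all fibers of dimension at most $\dim X-\dim Y+\delta$. Every component of the locus where $Y$ is not a rational homology manifold has codimension at most $3\delta$. If $Y$ is a local complete intersection, every component of its singular locus has codimension at most $2\delta+2$.
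\end{corollary}

Our second result applies to every representation of a connected semisimple group. A \emph{curve} will mean a morphism $\gamma:\A^1\to Y$. It is \emph{movable} if, for every closed $B\subset Y$ of codimension at least two, it is a locally uniform limit of curves missing $B$. A \emph{ray} is a curve of the form
$$ t\mapsto t^d\cdot y,\qquad d\in\Q_{>0},\quad y\in Y^\circ ,$$
where the dot is the scaling action on $Y$. Every non-constant curve has a ray as its \emph{leading term} at $t=\infty$. A movable ray is \emph{indecomposable} if it is the only movable curve with that leading term which satisfies $\gamma(0)=0$. These notions depend only on the cone $Y$. Indecomposable rays exist whenever $n>0$, by Lemma \ref{exist}.

\begin{theorem}\label{curves}
Let $G$ be connected and semisimple, and let $\gamma_0$ be an indecomposable ray. Let $S\subset Y$ be the union of the movable curves with leading term $\gamma_0$.
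\begin{enumerate}
\item[(a)] $S$ contains a closed subvariety of dimension at least $n-\delta$.
\item[(b)] If $Y^\circ$ has finite quotient singularities, then $\C[V]^G$ is a polynomial ring if and only if $S=Y$.
\end{enumerate}
\end{theorem}

For $\delta=0$ the two parts together give the conclusion of Popov's conjecture. Unlike equidimensionality, the condition in (b) is necessary as well as sufficient. Part (a) has the following classical form.

\begin{corollary}\label{length}
Let $G$ be connected and semisimple, and suppose that $Y$ is the cone over a smooth polarized variety $P$. Then $-K_P\cdot C\ge n-\delta$ for every rational curve $C$ through a very general point of $P$.
\end{corollary}

We do not prove the gap in general. The open case is that of rational homology manifolds which fall under neither (b) nor (c) of Theorem \ref{gap}. For semisimple $G$, Theorem \ref{curves} shows that in such an example $S$ has codimension between $1$ and $\delta$.

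The strategy for Theorem \ref{curves}(b) comes from the characterizations of projective space by Mori \cite{mori} and Cho--Miyaoka--Shepherd-Barron \cite{cmsb}. Orbifold curves of minimal degree were applied to cone singularities by Li--Zhou \cite{lz}. The obstacle to using these methods here is that curves degenerate into the vertex, where $Y$ has no usable deformation theory. We get past it by showing that the movable curves are exactly those which lift to $V$, where they can be perturbed freely.

\section{Affine quotients}

This section collects the facts about $\pi$ that we need. The ring $R=\C[V]^G$ is graded, and $f(\lambda\cdot y)=\lambda^{\deg f}f(y)$ for homogeneous $f$. Let $Y^\flat\subset Y^\reg$ be the image of the open set on which $\pi$ is smooth.

\begin{lemma}\label{basic}
Let $G$ be connected and semisimple.
\begin{enumerate}
\item[(a)] $R$ is factorial. If $B\subset Y$ is closed of codimension at least two, then so is $\pi^{-1}(B)$.
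\item[(b)] $Y-Y^\flat$ has codimension at least two.
\item[(c)] A finite surjection $Y'\to Y$ from an irreducible normal variety which is \'etale in codimension one is an isomorphism.
\item[(d)] If $Y$ has a finite quotient singularity at $0$, then $R$ is a polynomial ring.
\end{enumerate}
\end{lemma}

\begin{proof}
The group is connected and has no characters. So the prime factors of an invariant are invariant, and every $G$-stable prime divisor of $V$ is cut out by a prime element $f$ of $R$. This divisor maps onto the divisor $D=\{f=0\}$ of $Y$, which gives (a). At a general point of it, $df\ne0$ and the map to $D$ is a submersion. This gives (b).

In (c), the cover is \'etale over an open set whose inverse image in $V$ has complement of codimension at least two, and so is simply connected. Hence $\pi$ lifts to $Y'$ on that inverse image, and then on $V$ by Hartogs' theorem. The lift is invariant since $G$ is connected. It therefore gives a section of $Y'\to Y$.

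For (d), the scaling action identifies $\pi_1(Y^\reg)$ with the local fundamental group of the smooth locus at $0$. This is the finite group defining the singularity, taken without reflections. It is trivial by (c). So the graded ring $R$ is regular.
\end{proof}

\begin{lemma}\label{cover}
For any reductive $G$ there is a smooth variety $Z$ with a morphism $Z\to V/G$ such that $Z\to Y$ is proper, surjective and generically finite.
\end{lemma}

\begin{proof}
Embed $G$ in some $SL(W)$, and let $F$ be a product of $k>\dim W$ copies of the full flag variety of $W$. Since $\P(W)^k$ has $SL(W)$-stable points, so does $F$, for all polarizations $\chi$ in a non-empty open cone \cite[Proposition 2.18]{mfk}.

A maximal torus of $G$ has finitely many stabilizer subgroups on $V\times F$. Choose a non-trivial one-parameter subgroup in each of those of positive dimension. Its weight on the polarization, at any of its fixed components in $F$, is a non-zero linear function of $\chi$. Take $\chi$ outside the resulting hyperplanes. Then no semistable point of $V\times F$ is fixed by a non-trivial torus, and so all semistable points are stable.

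The stack $(V\times F)^{\on{ss}}/G$ is thus Deligne--Mumford and proper over $Y$. It surjects onto $Y$, because $V\times\{p\}$ is semistable for $p\in F$ stable. Take a finite cover of this stack by a scheme \cite[Th\'eor\`eme 16.6]{lmb}. Choose in it a closed subvariety which is generically finite and dominant over $Y$, and resolve its singularities.
\end{proof}

\section{Lifts of curves}

A curve $\gamma$ is \emph{liftable} if $\gamma=\pi\circ v$ for a polynomial map $v:\A^1\to V$. For connected $G$ every $G$-bundle on $\A^1$ is trivial, so this says that $\gamma$ comes from a gauged map $\A^1\to V/G$. Lifts always exist locally after a ramified change of parameter \cite{lmr}, but we cannot allow one. We show in this section that liftability is a local condition. The reduction to a finite group in the proof follows Colliot-Th\'el\`ene--Gille \cite{ctg}.

\begin{proposition}\label{local}
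Let $G$ be connected. A curve which lifts to $V$ on the formal neighborhood of each point of $\A^1$ is liftable.
\end{proposition}

\begin{proof}
Let $K=\C(t)$. For $x\in\A^1$ let $O_x=\C[[t-x]]$, with fraction field $K_x$. The geometric fiber of $\pi$ over the generic point of $\gamma$ contains a unique closed orbit $\Omega$. By uniqueness, $\Omega$ is defined over $K$.

\medskip\noindent\emph{Step 1: $\Omega(K_x)$ meets $V(O_x)$.}
Let $v\in V(O_x)$ lift $\gamma$. By Kempf \cite[Corollary 4.3]{kempf} there is a one-parameter subgroup defined over $K_x$ under which $v$ has a limit in $\Omega$. Write it as $g\lambda g^{-1}$, with $\lambda$ defined over $\C$ and $g\in G(K_x)$. By the Iwasawa decomposition $g=g_0p$, where $g_0\in G(O_x)$ and $p$ lies in the parabolic subgroup of $\lambda$. Then
$$ \lim_{z\to0}\lambda(z)g_0^{-1}v=\Big(\lim_{z\to0}\lambda(z)p\lambda(z)^{-1}\Big)\lim_{z\to0}\lambda(z)g^{-1}v\ \in\ \Omega(K_x). $$
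The left side is the projection of $g_0^{-1}v$ to the zero weight space of $\lambda$. So it is integral.

\medskip\noindent\emph{Step 2: Some $z\in\Omega(K)$ is $G(K_x)$-conjugate to an integral point for every $x$.}
Let $L$ be $K$ or $K_x$. These are $C_1$ fields of characteristic zero, so the theorems of Steinberg and Springer apply \cite[III.2.3, III.2.4]{serre}. They say that homogeneous spaces of connected linear groups have $L$-points, and that $H^1(L,H)\to H^1(L,H/H^0)$ is bijective for every linear group $H$.

Choose $z_0\in\Omega(K)$, and let $\Phi$ be the component group of its stabilizer. We obtain bijections
$$ G(L)\backslash\Omega(L)\cong H^1(L,\Phi) $$
compatible with the inclusions $K\subset K_x$. Let $\Sigma\subset\A^1$ be a finite set containing the poles of $z_0$ and the points where $\Phi$ ramifies. For $x\in\Sigma$ let $\alpha_x\in H^1(K_x,\Phi)$ be the class of an integral point.

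The \'etale fundamental group of $\A^1-\Sigma$ is free on generators of suitably chosen inertia groups at the points of $\Sigma$. A cocycle on a free group may take arbitrary values on the generators. So some class in $H^1(K,\Phi)$ restricts to $\alpha_x$ for $x\in\Sigma$, and to the trivial class for $x\notin\Sigma$. Let $z$ represent it.

\medskip\noindent\emph{Step 3: Remove the poles.}
The Iwasawa decomposition also gives
$$ G(K_x)=G(O_x)\,G(\C[t,(t-x)^{-1}]). $$
So a pole of $z$ at $x$ is removed by an element of $G(K)$ that is regular at all other points of $\A^1$. Finitely many such steps give a polynomial lift.
\end{proof}

\section{Universal closure}

In \cite{gsw}, limits of gauged maps are constructed by extending bundles over punctures in a surface. The bundle is first obtained from the principal bundle over the git quotient, which requires that stable equals semistable. We need only the existence of some lift of the limiting curve. For this we use a boundary value problem in the style of Donaldson \cite{don}.

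\begin{proposition}\label{closure}
Let $G$ be connected. If liftable curves $\gamma_k$ converge locally uniformly to a curve $\gamma$, then $\gamma$ is liftable.
\end{proposition}

\begin{proof}
Fix a closed disk $\Delta\subset\C$, a maximal compact subgroup $G_c\subset G$, and a $G_c$-invariant Hermitian norm on $V$. We use two facts from Kempf--Ness \cite{kn}. First, the vectors of minimal length in closed orbits form a closed cone meeting $\cN$ only at $0$, so that $\pi$ is proper on this cone. Second, the function $G_cg\mapsto|gv|^2$ is convex along geodesics in $G_c\backslash G$.

Let $v_k$ lift $\gamma_k$. By the first fact there is a constant $C$, independent of $k$, such that each $v_k(t)$ with $t\in\partial\Delta$ has a $G$-translate of length less than $C$. For fixed $k$, cover $\partial\Delta$ by finitely many open arcs without triple overlaps, on each of which a single group element has this effect. On the overlaps, interpolate along geodesics. By convexity this produces a smooth loop $h:\partial\Delta\to\exp(i\on{Lie}G_c)$ with $|hv_k|<C$.

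Every smooth loop in $G$ is the product of a loop in $G_c$ and the boundary value of a holomorphic map from the disk to $G$ \cite[Theorem 8.1.1 and Section 8.6]{ps}. Factor $h=h_cg_k$ in this way. Then $g_kv_k$ is a holomorphic lift of $\gamma_k$ which is bounded by $C$ on $\partial\Delta$, and hence on $\Delta$. By Montel's theorem $\gamma$ has a holomorphic lift on the interior of $\Delta$. Since $\Delta$ is arbitrary, Proposition \ref{local} applies.
\end{proof}

\begin{corollary}\label{movable}
For $G$ connected and semisimple, a curve is movable if and only if it is liftable. Curves contained in $Y^\flat$ are movable, and so are limits of movable curves.
\end{corollary}

\begin{proof}
A curve in $Y^\flat$ lifts formally at every point, and so is liftable. A movable curve is a limit of such curves by Lemma \ref{basic}(b), and so is liftable by Proposition \ref{closure}. Conversely let $\gamma=\pi\circ v$, and let $B$ have codimension at least two. By Lemma \ref{basic}(a), the map $v+x$ misses $\pi^{-1}(B)$ for general $x\in V$. Let $x$ tend to $0$.
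\end{proof}

\section{Bubbling at the vertex}

We now prove Theorem \ref{curves}(a). In this section and the next, $G$ is connected and semisimple and $n>0$.

\begin{lemma}\label{exist}
Indecomposable rays exist.
\end{lemma}

\begin{proof}
Define the order of a non-constant curve with $\gamma(0)=0$ as the minimum of $\on{ord}_t(f\circ\gamma)/\deg f$ over homogeneous generators $f$ of $R$. The possible orders are positive and have bounded denominators. The curves $t\mapsto\pi(tv)$ are movable, so there is a movable $\gamma$ of least order $d$. The limit of $\epsilon^{-d}\cdot\gamma(\epsilon t)$ as $\epsilon\to0$ is a movable ray $t^d\cdot y$. Any movable curve with this leading term that vanishes at $t=0$ has order at least $d$, and so equals the ray.
\end{proof}

Fix an indecomposable ray $\gamma_0(t)=t^d\cdot y$, and write $d=a/r$ with $a,r$ positive integers. The curves with leading term $\gamma_0$ are those satisfying
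$$ f(\gamma(t))=f(y)\,t^{d\deg f}+\sum_{0\le j<d\deg f}x_{f,j}\,t^j $$
for all homogeneous $f$. They form an affine variety $\cM$ with coordinates $x_{f,j}$, where $f$ runs over the generators. Translations $\gamma(t)\mapsto\gamma(t+\tau)$ and scalings $\gamma(t)\mapsto\lambda^a\cdot\gamma(t/\lambda^r)$ act on $\cM$. The coordinate $x_{f,j}$ has weight $a\deg f-rj>0$, so $\cM$ is a cone with vertex $\gamma_0$. The evaluation map
$$ \ev:\cM\to Y,\qquad \gamma\mapsto\gamma(0) $$
is homogeneous. By a \emph{complete family} we mean an irreducible closed subvariety $M\subset\cM$ that consists of movable curves and is preserved by translations and scalings.

\begin{lemma}\label{finite}
The map $\ev$ is finite on every complete family. Every irreducible constructible set of movable curves in $\cM$ lies in a complete family, and so has dimension at most $n$. Countably many complete families contain all the movable curves in $\cM$.
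\end{lemma}

\begin{proof}
By indecomposability, $\ev^{-1}(0)$ meets a complete family only in its vertex. A homogeneous map of cones with this property is finite. For the second claim, apply all translations and scalings to the given set and take the closure. The result consists of movable curves by Corollary \ref{movable}. For the third, the curves having a lift of degree at most $k$ form a constructible set for each $k$.
\end{proof}

Thus $S$ is a countable union of closed cones $\ev(M)$.

\begin{proof}[Proof of Theorem \ref{curves}(a)]
Suppose that each of these cones has dimension less than $c$. Choose very general homogeneous $f_1,\dots,f_{c-1}\in R$ of sufficiently divisible degree. Their common zero set $T\subset Y$ meets $S$ only at $0$.

Let $v$ be a polynomial lift of $\gamma_0$. The set $\pi^{-1}(T)$ has codimension at most $c-1$ at $v(0)$. So it contains a holomorphic arc $w(s)$, with $w(0)=v(0)$, that does not lie in $\cN$. For each generator $f$ write
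$$ f\big(w(s)-v(0)+v(t)\big)=\sum_j a_{f,j}(s)\,t^j .$$
Then $a_{f,j}(0)$ is $f(y)$ for $j=d\deg f$, and zero otherwise. Put
$$ \kappa=\min_{f,\ j<d\deg f}\ \frac{\on{ord}_s a_{f,j}}{d\deg f-j}. $$
This number is positive, and it is finite because some $a_{f,0}$ is non-zero. For small real $s>0$ consider the liftable curve
$$ \gamma_s(t)=s^{-\kappa d}\cdot\pi\big(w(s)-v(0)+v(s^\kappa t)\big). $$
The coefficient of $t^j$ in $f\circ\gamma_s$ is $a_{f,j}(s)s^{\kappa(j-d\deg f)}$. As $s\to0$ it tends to zero for $j>d\deg f$, and to $f(y)$ for $j=d\deg f$. For $j<d\deg f$ it has a finite limit, which is non-zero for at least one pair $(f,j)$.

So $\gamma_s$ converges to a movable curve $\gamma\in\cM$ different from $\gamma_0$. Since $\gamma_s(0)\in T$, we have $\gamma(0)\in T\cap S=\{0\}$. This contradicts indecomposability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{length}]
We may assume that $n\ge2$, so that $c\ge2$ by Lemma \ref{basic}(a). Rescale the grading so that $Y^\circ\to P$ is a principal $\C^\times$-bundle. Curves in $Y^\circ$ with leading term $t^d\cdot y$ then correspond to maps $\P^1\to P$ of degree $d$ sending $\infty$ to $[y]$. Let $y$ be very general. All such non-constant maps are free, and so have deformations missing any given subset of codimension two \cite[II.3]{kol}. The corresponding curves are limits of curves in $Y^\flat$, and hence are movable.

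Let $d$ be the least integer for which $t^d\cdot y$ is movable. The leading term of a movable curve is a limit of its rescalings. So no non-constant movable curve has leading term $t^{d'}\cdot y$ with $d'<d$.

Suppose that a movable $\gamma$ with leading term $t^d\cdot y$ meets the vertex. Then $\gamma=p(t)\cdot\gamma_1$, where $p$ is a monic polynomial of positive degree and $\gamma_1$ is a curve in $Y^\circ$. By minimality $\gamma_1$ is the constant $y$. Rescaling at a root of $p$ of multiplicity $d'$ shows that $t^{d'}\cdot y$ is movable, so $d'=d$. Hence $\gamma$ is a translate of the ray, and the ray is indecomposable.

Theorem \ref{curves}(a) now gives a family of dimension at least $c$ of maps of degree $d$ with $\infty\mapsto[y]$. By freeness, the space of these maps has dimension equal to their anticanonical degree. Since $R$ is factorial, $\on{Pic}P$ is generated by the polarization. Every rational curve through $[y]$ has degree at least $d$, and the claim follows.
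\end{proof}

\section{Smoothness}

This section proves Theorem \ref{curves}(b). If $Y$ is an affine space, the curves $\gamma_0+x$ for $x\in Y$ show that $S=Y$. Conversely, suppose that $S=Y$. By Kempf \cite{kempf2}, $Y$ is smooth if $n\le2$, so let $n\ge3$.

By Lemma \ref{finite} some complete family is finite and surjective over $Y$. Let $M$ be its normalization, with its maps $\nu:M\to\cM$ and $\ev:M\to Y$. Translation is generated by a derivation $\xi$ of $\C[M]$ that lowers weights by $r$. We use $\xi$ to construct an automorphism of $Y$ moving the vertex.

\subsection{Twisted curves}

Let $\cY\to Y^\circ$ be the smooth Deligne--Mumford stack with coarse space $Y^\circ$ which is isomorphic to $Y^\circ$ over the smooth locus \cite[Proposition 2.8]{vis}. Consider a map from a smooth variety to $Y^\circ$ that meets $Y^\reg$. A lift to $\cY$ is unique if it exists. By purity of the branch locus, it exists if the inverse image of the singular locus has codimension at least two. In particular the scaling action lifts to $\cY$. If that inverse image also contains a smooth divisor $\{s=0\}$, then by Abhyankar's lemma a lift exists after substituting $s^k$ for $s$, with $k$ sufficiently divisible.

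Let $U\subset M$ be the set of smooth points whose curves $\gamma_u$ are not translates of $\gamma_0$. Its complement has codimension at least two. By indecomposability these curves miss the vertex. So we have a morphism
$$ U\times(\A^2-\{0\})\to Y^\circ,\qquad (u,s,t)\mapsto\varphi_u(s,t)=s^a\cdot\gamma_u(t/s^r), $$
with $\varphi_u(0,1)=y$. Since $\ev$ is finite, the inverse image of the singular locus has codimension at least two where $s\ne0$. After replacing $(a,r)$ by a multiple, the morphism therefore lifts to $\cY$.

Let $\C^\times$ act on $\A^2$ with weights $(1,r)$, and on $\cY$ through its $a$-th power. Each $\varphi_u$ is equivariant, so it is a section of
$$ \big((\A^2-\{0\})\times\cY\big)/\C^\times\ \to\ (\A^2-\{0\})/\C^\times=\P(1,r). $$
Let $\mathcal H$ be the stack of sections that send the point $s=0$ into the residual gerbe over $(0,1,y)$. It is Deligne--Mumford and locally of finite type \cite{ols}. Setting $s=1$ gives a morphism $q:\mathcal H\to\cM$, through which $\nu|U$ factors.

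For $\varphi\in\mathcal H$ the bundle $E=\varphi^*T\cY$ on $\P(1,r)$ splits as
$$ E=\cO(b_1)\oplus\dots\oplus\cO(b_n). $$
Here the sections of $\cO(b)$ are the polynomials in $s,t$ of weight $b$. The tangent space to $\mathcal H$ is $H^0(E(-1))$, and obstructions lie in $H^1(E(-1))$. Call $E$ \emph{ample} if all $b_i>0$. This is an open condition, being equivalent to $H^1(E(-1-r))=0$. Write $E_u$ for the bundle attached to $\varphi_u$.

\subsection{The branch divisor}

\begin{lemma}\label{etale}
Let $u\in U$ with $\ev(u)\in Y^\reg$. Then $\ev$ is \'etale at $u$ if and only if $E_u$ is ample.
\end{lemma}

\begin{proof}
If $\ev$ is \'etale at $u$, the sections of $E_u(-1)$ generate its fiber at $(s,t)=(1,0)$. So all $b_i\ge1$.

Conversely, let $E_u$ be ample. Choose a connected \'etale chart $B$ of $\mathcal H$ at $\varphi_u$ on which every bundle $E$ is ample and $\varphi(1,0)\in Y^\reg$. Then $B$ is smooth, and the sections of $E(-1)$ generate $E$ where $s\ne0$. So the evaluation map $B\times\A^1\to\cY$ is smooth, and so is $\ev\circ q:B\to Y$.

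By Lemma \ref{basic}(b), the general curve of $B$ lies in $Y^\flat$ and is therefore movable. The differential of $q$ is injective, since a section of $E$ is determined by its restriction to the inverse image of $Y^\reg$. Lemma \ref{finite} now gives $\dim B\le n$. Hence $\ev\circ q$ is \'etale.

In a classical neighborhood of $u$ we therefore have $\nu=q\circ(\ev\circ q)^{-1}\circ\ev$. Since $\nu$ is generically injective, so is $\ev$ near $u$. A finite, generically injective map between manifolds of the same dimension is a local isomorphism.
\end{proof}

\begin{lemma}\label{tangent}
Let $D\subset Y$ be a prime divisor over which $\ev$ ramifies. Then $\xi$ is tangent to every component of $\ev^{-1}(D)$.
\end{lemma}

\begin{proof}
Ampleness of $E_u$ is unchanged by translating $u$. So by Lemma \ref{etale} the ramified components are preserved by translation. It remains to treat the unramified ones.

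Let $u$ be a general point of a ramified component, and put $z=\ev(u)$. The bundle $E_u$ is not ample, so there is a projection $\eta:E_u\to\cO(b)$ with $b\le0$. It kills all sections of $E_u(-1)$. Thus the non-zero covector $\eta(1,0)\in T^*_zY$ kills the image of $T_uM$, which is $T_zD$.

For a local one-form $\alpha$ on $Y^\reg$, consider the function $\langle\xi,\ev^*\alpha\rangle$ on $M$. Let $\sigma_k(\alpha)$ be the $k$-th coefficient of its characteristic polynomial over $Y$. This is a regular function, and it is a homogeneous polynomial of degree $k$ in $\alpha$. So $\sigma_k$ is a section of $\on{Sym}^kT$ over $Y^\reg$. It extends to $\cY$ by Hartogs' theorem.

Since $\xi$ lowers weights by $r$, the function $\sigma_k(\eta)$ on $\A^2-\{0\}$ has weight $k(b-r)<0$. So it vanishes for all $k\ge1$. Let $f$ be an equation of $D$. Then $df$ is proportional to $\eta(1,0)$ at $z$, and all $\sigma_k(df)$ vanish at $z$. Hence $\xi(f)$ vanishes at every point over $z$. As $z$ is general in $D$, the function $\xi(f)$ vanishes on $\ev^{-1}(D)$. At the generic point of an unramified component $f$ is a local equation, so $\xi$ is tangent to that component.
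\end{proof}

\subsection{Moving the vertex}

Let $\hat M\to Y$ be the Galois closure of $\ev$, with group $\Gamma$. It is the normalization of a component of a fiber power of $M$ over $Y$. So it is a cone, $\Gamma$ preserves its grading, and its vertex $o$ is the only point over $0$. It has the same branch divisor as $\ev$.

By Lemma \ref{tangent}, the extension of $\xi$ to the function field of $\hat M$ is regular along every divisor, and tangent to every ramification divisor over $Y$. By normality it is a derivation of $\C[\hat M]$. The same holds for its conjugates under $\Gamma$. Translation moves $\gamma_0$, so the tangent vector $\xi(o)$ is non-zero.

Let $\theta$ be a conjugate of $\xi$, and let $g$ lie in the inertia group of a ramification divisor. Then $g$ fixes that divisor pointwise, so $\theta$ and $g\theta g^{-1}$ induce the same derivation on it. The divisor is a cone and contains $o$. Hence the two derivations have the same value at $o$. By Lemma \ref{basic}(c), the inertia groups generate $\Gamma$. It follows that the average
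$$ \bar\xi=\frac1{|\Gamma|}\sum_{g\in\Gamma}g\xi g^{-1} $$
satisfies $\bar\xi(o)=\xi(o)\ne0$.

The derivation $\bar\xi$ has negative weight, so it is locally nilpotent. Its flow commutes with $\Gamma$ and moves $o$. It therefore descends to automorphisms of $Y$ carrying $0$ into $Y^\circ$. Thus $Y$ has a finite quotient singularity at $0$, and $R$ is polynomial by Lemma \ref{basic}(d). This completes the proof of Theorem \ref{curves}. \qed

\section{Gap theorems}

In this section $G$ is any reductive group. The stack $(V-\cN)/G$ agrees cohomologically with $V/G$ in low degrees, while $Y^\circ$ satisfies a duality. Each part of Theorem \ref{gap} comes from playing these two facts against each other. Let $Z^\circ$ be the inverse image of $Y^\circ$ in the variety of Lemma \ref{cover}.

\subsection{Rational cohomology}

\begin{proof}[Proof of Theorem \ref{gap}(a)]
Suppose that $n>3\delta$, that is, $c>2\delta$. We show that $Y^\circ$ has the rational cohomology of $S^{2n-1}$, so that $Y$ is a rational homology manifold.

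Since $Y^\circ$ satisfies Poincar\'e duality over $\Q$, its cohomology injects into that of $Z^\circ$. Hence it injects into $H^*_G(V-\cN,\Q)$. For $i\le2c-2$ this gives injections
\begin{equation}\label{inj}
H^i(Y^\circ,\Q)\hookrightarrow H^i_G(V-\cN,\Q)=H^i(BG,\Q),
\end{equation}
compatible with products and with mixed Hodge structures \cite{del}. The right side is pure of weight $i$.

On the other hand, $P=\on{Proj}R$ is a projective orbifold of dimension $n-1$. By the hard Lefschetz theorem and the Gysin sequence, $H^i(Y^\circ)$ embeds in $H^{i-1}(P)(-1)$ for $i\ge n$, and so has weight $i+1$. Therefore $H^i(Y^\circ)=0$ for $n\le i\le2c-2$. Duality between degrees $i$ and $2n-1-i$ extends this to
\begin{equation}\label{range}
H^i(Y^\circ,\Q)=0,\qquad 2\delta<i\le2c-2 .
\end{equation}

Suppose that $H^j(Y^\circ,\Q)$ contains a non-zero class $\alpha$ with $0<j\le2\delta$, and take $j$ maximal. We have $2j\le4\delta\le2c-2$, and $H^*(BG,\Q)$ is a domain. So \eqref{inj} shows that $\alpha^2\ne0$. This contradicts either \eqref{range} or the choice of $j$. Hence $H^j(Y^\circ,\Q)=0$ for $0<j<n$, and duality gives the remaining degrees.
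\end{proof}

\subsection{Complete intersections}

A subscript $k$ denotes the part of weight $k$ for the scaling action. The next proposition is a partial Bott vanishing theorem. Its proof uses the Hodge cohomology of a quotient stack, for which see Totaro \cite{tot}.

\begin{proposition}\label{bott}
Suppose that $Y^\circ$ is smooth, and let $q<c-1$. Then $H^q(Y^\circ,\Omega^p)_k=0$ if $k<0$, and also if $k=0$ and $p\ne q$.
\end{proposition}

\begin{proof}
The map $Z^\circ\to Y^\circ$ is a proper, generically finite surjection of smooth varieties. So pull-back on $H^q(\Omega^p)$ is injective, its composition with the trace being multiplication by the degree. This pull-back factors through
$$ H^q(Y^\circ,\Omega^p)\to H^q\big((V-\cN)/G,\Lambda^p\mathbb L\big), $$
where $\mathbb L$ is the cotangent complex. The displayed map is thus injective, and it preserves weights.

The complex $\Lambda^p\mathbb L$ has the term $\Omega_V^{p-j}\otimes\on{Sym}^j\mathfrak g^*$ in degree $j$, for $0\le j\le p$. Removing $\cN$ does not change its hypercohomology in degrees less than $c-1$. In these degrees the target is therefore the cohomology of a complex with terms
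$$ \big(\C[V]\otimes\Lambda^{p-j}V^*\otimes\on{Sym}^j\mathfrak g^*\big)^G . $$
The term in degree $j$ has weights at least $p-j$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}(b)]
We may assume that $n\ge3$. Put $m=n-1$ and $p=\lfloor m/2\rfloor$. We first show that
\begin{equation}\label{nonzero}
H^{m-p}(Y^\circ,\Omega^p)\ne0 ,
\end{equation}
a depth computation going back to Greuel \cite{gre}. Embed $Y$ in an affine space $A$ by a minimal set of homogeneous generators. The conormal module $N^*$ is free and non-zero. On $Y^\circ$ the conormal sequence gives a resolution
$$ 0\to F_p\to\dots\to F_0\to\Omega^p_{Y^\circ}\to0,\qquad F_j=\on{Sym}^jN^*\otimes\Omega_A^{p-j}. $$
Since $Y$ is Cohen--Macaulay, $H^i(Y^\circ,F_j)=0$ for $0<i<m$. Hence
$$ H^{m-p}(Y^\circ,\Omega^p)=\ker\big(H^m(Y^\circ,F_p)\to H^m(Y^\circ,F_{p-1})\big). $$
By minimality, the matrix of $F_p\to F_{p-1}$ has entries in the maximal ideal $\mathfrak m$ of $0$. So the kernel contains the socle of $H^m(Y^\circ,F_p)=H^n_{\mathfrak m}(F_p)$, which is non-zero. This proves \eqref{nonzero}.

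Choose a weight $k$ occurring in \eqref{nonzero}. If $k<0$, then Proposition \ref{bott} gives $m-p\ge c-1$. If $k\ge0$, then Serre duality on the smooth proper stack $Y^\circ/\C^\times$ gives
$$ H^p(Y^\circ,\Omega^{n-p})_{-k}\ne0 .$$
Since $p\ne n-p$, Proposition \ref{bott} gives $p\ge c-1$. In both cases $c\le\lceil m/2\rceil+1\le n/2+1$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{purity}]
By Luna's theorem \cite{luna}, both loci are unions of strata of constant slice type. Let $z$ be a general point of a component of either locus. Write the slice representation at $z$ as $(H,W_0\oplus W)$, with $H$ acting trivially on $W_0$ and $W^H=0$. \'Etale locally at $z$, the variety $Y$ is the product of $W_0$ with $Y'=\on{Spec}\C[W]^H$, and the locus is $W_0\times\{0\}$. So $\dim Y'$ is the codimension of the component. The defect of $W$ is the jump in fiber dimension at $z$, which is at most $\delta$.

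For the singular locus, apply Theorem \ref{gap}(b) to $W$. For the other locus, $Y'-\{0\}$ is a rational homology manifold, and hence so is its quotient by $\C^\times$. These are the only properties of $Y^\circ$ and $P$ used in the proof of Theorem \ref{gap}(a), since a projective rational homology manifold has pure cohomology and satisfies hard Lefschetz. So that proof applies to $W$.
\end{proof}

\subsection{Stable equals semistable}

The last case holds for all projective targets of the kind considered in \cite{gsw}. Theorem \ref{gap}(c) follows on taking $X=\P(V)$.

\begin{proposition}
Let a reductive group $G$ of positive dimension act on a smooth projective variety $X$ with ample linearization $L$. Suppose that $X^{\on{ss}}=X^{\on s}\ne\emptyset$, and put $m=\dim X-\dim G$. Then the unstable locus has codimension at most $m/2+1$.
\end{proposition}

\begin{proof}
We may assume that $G$ is connected. The unstable locus $X^{\on{us}}$ contains the fixed points of a maximal torus, so it is non-empty. Let $e$ be its codimension. The local cohomology sheaves of $\cO_X$ along $X^{\on{us}}$ vanish in degrees less than $e$, and the sheaf in degree $e$ does not. So $H^e_{X^{\on{us}}}(X,K_X\otimes L^k)\ne0$ for large $k$. By Kodaira vanishing,
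$$ H^{e-1}(X^{\on{ss}},K_X\otimes L^k)\ne0 .$$
Apply Serre duality on the smooth proper stack $X^{\on{ss}}/G$ to a non-zero isotypic component. This gives $H^{m-e+1}(X^{\on{ss}},L^{-k})\ne0$. If $m-e+1<e-1$, this group would equal $H^{m-e+1}(X,L^{-k})$, which is zero by Kodaira vanishing. Hence $2e\le m+2$.
\end{proof}

\begin{example}
\begin{enumerate}
\item For $SL_2$ acting on $k\ge4$ copies of $\C^2$, the quotient is the cone over the Grassmannian of planes in $\C^k$. Here $n=2k-3$ and $\delta=k-2$, so equality holds in Theorem \ref{gap}(c). For $k=4$ the quotient is a hypersurface, so the bound in Theorem \ref{gap}(b) cannot be lowered by more than one.
\item For $\C^\times$ acting with weights $(1,1,-1,-1)$ we have $n=3$ and $\delta=1$. Equality holds in Theorem \ref{gap}(a).
\item For binary quintics $n=3$ and $\delta=1$. The invariant ring is not polynomial, and $Y^\circ$ has finite quotient singularities. By Theorem \ref{curves}, the set $S$ has dimension exactly $n-\delta=2$.
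\item For $SL_2$ acting on three copies of $\C^2$ we again have $n=3$ and $\delta=1$, but now $Y=\A^3$. The criterion of Theorem \ref{curves}(b) is satisfied although $\pi$ is not equidimensional.
\end{enumerate}
\end{example}

\section{Table of notation}

\begin{center}
\begin{tabular}{l|l|l}
Notation & Meaning & Section\\ \hline
$Y$, $Y^\circ$ & Affine quotient; complement of its vertex & 1\\
$n$, $c$, $\delta$ & $\dim Y$; codimension of the null cone; $n-c$ & 1\\
$S$ & Union of the movable curves with leading term $\gamma_0$ & 1\\
$Y^\flat$ & Image of the smooth locus of $\pi$ & 2\\
$\cM$ & All curves with leading term $\gamma_0$ & 5\\
$\cY$ & Smooth stack with coarse space $Y^\circ$ & 6\\
$\mathcal H$ & Twisted curves in $\cY$ with leading term $\gamma_0$ & 6
\end{tabular}
\end{center}

\end{document}
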